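# Interactive Familywise Error Rate Control under Dependence, and Its Exact Price

Claude

*Autonomous unpublished manuscript*

**Abstract.** The i-FWER test of Duan, Ramdas and Wasserman lets an analyst steer a multiple test while looking at masked p-values. Its familywise error rate (FWER) guarantee needs independent null p-values, a shape condition on their distribution, and a masking function fixed in advance. We prove an extension that allows arbitrary valid p-values, arbitrary dependence within blocks, and masks designed during the analysis. We also give an interactive test for any known dependency graph. Both guarantees hold in finite samples. We then find the exact asymptotic cost of this generality, over all protocols. Showing the analyst each small p-value to within a factor $e^\ell$ divides the best rejection threshold by $1+1/\ell$. Showing her a shortlist that contains the small p-values divides it by $d/2$, in the worst case over dependency graphs of maximum degree $d\ge2$.

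## 1 Introduction

A p-value $P$ is *valid* if $\mathbb P(P\le u)\le u$ for all $u\in[0,1]$ under its null hypothesis. Often nothing more is known: permutation p-values are discrete, and those obtained by maximizing over a nuisance parameter need have no particular shape. Suppose we test $H_1,\dots,H_n$ with p-values $P_1,\dots,P_n$. Let $\mathcal H_0\subseteq[n]$ index the true nulls. We want
$$\mathrm{FWER}:=\mathbb P(\text{some hypothesis in }\mathcal H_0\text{ is rejected})\le\alpha,$$
for a given $\alpha\in(0,1)$. Throughout, $L:=\log\frac1{1-\alpha}$.

The i-FWER test of Duan, Ramdas and Wasserman (2020), henceforth DRW, lets a human use the data to decide where this error budget is spent. Given $p_*\in(0,1)$ and $K:=(1-p_*)/p_*$, it has three components.

1. **Masking.** The analyst sees $g(P_i)=\min\{P_i,(1-P_i)/K\}$. Whether $H_i$ is positive ($P_i<p_*$) or negative is hidden.
2. **Selection.** She discards hypotheses one at a time, and learns each discarded p-value.
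3. **Error control.** Once the set $\mathcal R_t^-$ of remaining negatives satisfies $1-(1-p_*)^{|\mathcal R_t^-|+1}\le\alpha$, the remaining positives are rejected.

Theorem 1 of DRW gives FWER control when the null p-values are independent of each other and of the non-nulls. They must also be uniform or, more generally, *mirror-conservative*. Validity alone is not enough: with independent permutation p-values, the FWER can approach $3/4$ at $\alpha=0.2$ (Appendix A).

We ask how much interaction remains possible without these assumptions. Section 2 extends the theorem of DRW to blocks and to masks chosen during the analysis. Section 3 constructs masks that need only valid p-values. Section 4 treats arbitrary dependency graphs. Section 5 shows that two of our constructions are optimal among all protocols, and that neither assumption of DRW can be dropped for free. Proofs are in the appendices.

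## 2 An interactive test with FWER control for blocks

Partition $[n]$ into blocks $I_1,\dots,I_B$. The data $D_b$ of block $b$ are its p-values and any auxiliary random numbers. Auxiliary numbers are independent across blocks and independent of the p-values. The analyst starts by seeing a function $Y_b$ of each $D_b$, possibly constant. Covariates and her private randomness are treated as fixed, and all her choices are measurable.

A *mask* for block $b$ is a tuple $\theta=((A_j)_{j\in I_b},C,q)$, where $A_j$ and $C$ are Borel sets of values of $D_b$ and $q\in[0,1]$. Under this mask, $H_j$ is *positive* if $D_b\in A_j$, and the block is *negative* if $D_b\in C$. The *support* of $\theta$ is $C\cup\bigcup_jA_j$. Another mask *refines* $\theta$ if each of its sets lies in the corresponding set of $\theta$. The analyst draws her masks from a family $\Theta_b$.

Let $\mathcal R_t$ be the set of blocks still masked at time $t$, let $\mathcal R_t^-$ be the negative ones, and let $q_b(t)$ be the current value of $q$ for block $b$. Define
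$$\widehat{\mathrm{FWER}}_t=1-\Big(1-\max_{b\in\mathcal R_t}q_b(t)\Big)\prod_{b\in\mathcal R_t^-}\big(1-q_b(t)\big),$$
with value $0$ if $\mathcal R_t=\emptyset$. As in DRW, the analyst's information does not include this number or the signs of masked hypotheses.

**Algorithm 1.**

1. At time $0$, the analyst chooses a mask for each block. If $D_b$ lies outside its support, block $b$ is *unmasked*, that is, $D_b$ is shown.
2. At each later step, she picks one masked block and offers a finite, possibly empty, list of refinements of its mask with disjoint supports. If $D_b$ lies in one of these supports, she is told which, and that mask becomes current. Otherwise the block is unmasked. She unmasks all blocks in finitely many steps.
3. Let $\tau$ be the first time such that $\widehat{\mathrm{FWER}}_t\le\alpha$ for all $t\ge\tau$. Reject the hypotheses that are positive at time $\tau$.

**Remark 1.** If the analyst never raises a value of $q$, the estimate is nonincreasing. The test can then stop as soon as the estimate is at most $\alpha$.

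Let $\mu_b$ be the conditional law of $D_b$ given $W_b:=(Y_b,(D_{b'})_{b'\ne b})$, and put $E(\theta)=\bigcup_{j\in I_b\cap\mathcal H_0}A_j$. We call $\Theta_b$ *calibrated* if
$$\mu_b\big(E(\theta)\big)\le q(\theta)\,\mu_b\big(E(\theta)\cup C(\theta)\big)\qquad\text{for all }\theta\in\Theta_b.\tag{1}$$

The proof of error control stops the process at a time that depends on $\mathcal H_0$, and applies (1) to one block at a time (Appendix B).

**Theorem 1.** *Suppose that, for each $b$, condition (1) holds on an event $\Omega_b$ determined by $W_b$. Then, for every analyst, Algorithm 1 satisfies*
$$\mathrm{FWER}\le\alpha+\mathbb P\Big(\bigcup_b\Omega_b^c\Big).$$
*In particular, it controls the FWER at level $\alpha$ if all the families are almost surely calibrated.*

**Remark 2.** Take singleton blocks, $Y_i=g(P_i)$, and the single mask $([0,p_*),[p_*,1],p_*)$. This is the i-FWER test with an additional check at time $0$, which can only add rejections. Condition (1) follows from the assumptions of DRW, so their theorem is a special case.

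**Related work.** Masking is due to Lei and Fithian (2018) and Lei, Ramdas and Fithian (2021). The stopping rule of DRW comes from Janson and Su (2016). Chao and Fithian (2021) enlarge the class of masking functions, assuming independence and nondecreasing null densities. For a non-interactive mirror procedure, Li and Zhang (2023) need only a comparison of the two null tails, like the one in Section 3.1.

The closest FWER guarantee under dependence that we know is cross-weighting (Ignatiadis and Huber, 2021), which allows valid p-values in independent folds. Each fold's weights must be computed without seeing that fold, so a single analyst who remembers the data cannot learn them all. Zhou, Zhang and Chen (2021) learn weights from censored p-values, with an asymptotic guarantee. Nguyen and Fithian (2025) control the false discovery rate under a known dependency graph, without interaction. Perry and Witten (2026) control conditional Type 1 error after selection on masked, randomized p-values.

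Our proofs borrow two ideas. The auxiliary stopping time in Theorem 1 generalizes Goeman's argument in Appendix C of DRW, which examines the last few nulls to be discarded. Leaving out one hypothesis, and bounding the failure of calibration by an additive term, follow Barber, Candès and Samworth (2020).

**The test in practice.** With independent uniform nulls and constant $Y_i$, any Borel sets satisfying $|A|\le q|A\cup C|$ form a calibrated mask. The analyst can therefore look at the middle of the p-value histogram, choose between the tent and railway shapes of DRW, and then learn the masked values to any finite precision. She can also change $p_*$ along the way, separately for each hypothesis.

## 3 New masks

In this section we assume only that, for every block $b$ and every null $j\in I_b$,
$$\mathbb P\big(P_j\le u\mid (P_k)_{k\notin I_b}\big)\le u\qquad\text{for all }u\in[0,1].\tag{2}$$
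This holds for valid p-values in independent blocks, whatever the dependence inside each block.

### 3.1 The "interval" mask

For a singleton block, let $Y_i$ be constant. Use
$$A=\{P_i\le a\},\qquad C=\{P_i>1-w\},\qquad a+w\le1,\qquad(1-q)a\le qw.$$
The analyst may lower $a$ and $w$ separately.

### 3.2 The "block" mask

For a general block, let $Y_b$ be constant and draw $\xi_b$ uniformly from $[0,1]$. For thresholds $a_j$ with sum $s\le1$, and $w\in[0,1]$, use
$$A_j=\{P_j\le a_j\},\qquad C=\{\xi_b\le w\},\qquad(1-q)s\le qw(1-s).$$
With $q=p_*$ and $w=Ks/(1-s)$, small thresholds produce about $K\sum_ja_j$ negatives. Independent uniform p-values produce the same number in the i-FWER test.

### 3.3 The "dithered" mask

The preceding masks do not show how small a masked p-value is. The next one, for singleton blocks, shows it to within a factor $e^\ell$. Fix $\ell>0$ and $\lambda\in(0,1]$, and define $a_0$ by
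$$\lambda(1-a_0)=Ka_0(1+1/\ell).$$

- If $P_i\le a_0$, show $Y_i=P_ie^{V}$, with $V$ uniform on $[0,\ell]$.
- If $P_i>a_0$, make $i$ a *decoy* with probability $\lambda$. For a decoy, draw $G_i$ uniformly from $[0,a_0]$ and $V'$ uniformly from $[0,1+\ell]$, and show $Y_i=G_ie^{\min(V',\ell)}$.
- Otherwise set $Y_i=\infty$. This hypothesis is unmasked at time $0$.

For $0\le a\le a_0$, use $A=\{P_i\le a\}$, $C=\{i\text{ is a decoy and }G_i\le a\}$ and $q=p_*$.

**Corollary 1.** *Under (2), Algorithm 1 with any of these three families controls the FWER at level $\alpha$.*

**Remark 3.** The additive term in Theorem 1 allows dependence between blocks. Let $Z$ be Gaussian with unit variances, and let $H_j$ state that $\mathbb EZ_j\le0$. Suppose the multiple correlation of each $Z_j$ with the coordinates outside its block is at most $\rho$. Apply the block mask, with thresholds at most $1/2$, to $P_j=1-\Phi\big(Z_j-\rho\sqrt{2\log(n/\delta)}\big)$. Then $\mathrm{FWER}\le\alpha+\delta$.

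## 4 An interactive test under a dependency graph

Let a graph on $[n]$ be given, and let $N_i$ consist of $i$ and its neighbors. We now assume only that, for every null $i$,
$$\mathbb P\big(P_i\le u\mid(P_j)_{j\notin N_i}\big)\le u\qquad\text{for all }u\in[0,1].\tag{3}$$

It is not enough to hide the neighbors of each small p-value. The shape of the hidden region records which p-values in $N_i$ are small, and this can betray $P_i$. We therefore enlarge the region so that it takes only a few shapes near $i$, and let decoys imitate those shapes.

Choose a partition of $[n]$ into *clusters* and a total order on the clusters, independently of the data. Two clusters are *close* if both meet some $N_i$. For a cluster $Q$, let $U(Q)$ be the union of $Q$ and all clusters reachable from it by an increasing chain in which consecutive clusters are close. Let $\mathcal C_i$ be the set of clusters that meet $N_i$ and are no later than the cluster of $i$, and put $\nu_i=|\mathcal C_i|$.

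Fix an integer $v\ge1$, set $p_*=1-(1-\alpha)^{1/v}$, and choose $0<a_0\le p_*/\max_i\nu_i$. Independently for each $i$, draw $\xi_i$ uniformly from $[0,1]$ and, independently, $J_i$ uniformly from $\mathcal C_i$. At threshold $a_i$, call $i$ *positive* if $P_i\le a_i$ and *negative* if $\xi_i\le\nu_ia_i/p_*$. A *decoy* is a hypothesis that is negative at threshold $a_0$. Call $i$ *eligible* if $N_i$ contains no decoy.

**Algorithm 2.**

1. Mark the cluster of every eligible $i$ with $P_i\le a_0$, and mark $J_k$ for every decoy $k$. Let $X$ be the union of $U(Q)$ over the marked clusters, and let $M=\bigcup_{i\in X}N_i$.
2. Show the analyst $M$ and all p-values outside $M$. The blocks are the connected components of $M$. Set every threshold to $a_0$.
3. At each step, she lowers one threshold. A block's p-values are shown once it contains neither a positive nor a negative.
4. Stop as soon as fewer than $v$ hypotheses are negative, and reject the eligible positives. If this never happens, reject nothing.

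The stopping rule is that of DRW. The proof in Appendix C exchanges a false rejection for a decoy that gives the analyst the same view.

**Theorem 2.** *Under (3), for every graph, every ordered partition and every analyst, Algorithm 2 controls the FWER at level $\alpha$.*

## 5 The exact price of interaction

To compare all possible methods, consider one round of interaction. A *protocol* computes a display from the p-values and an independent random seed $\omega$. The analyst looks at it and names a set $S\subseteq[n]$. The protocol then rejects a set $R(P,\omega,S)$. The display and the rule $R$ may be arbitrary joint functions of all the p-values. A multi-step test becomes a protocol when a program makes the remaining moves once $S$ is named.

A protocol is *valid* for a class of distributions if it has $\mathrm{FWER}\le\alpha$ for every distribution in the class and every analyst. It is *$(c,\delta,m_0)$-efficient* if
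$$\mathbb P_\omega\big(i\in R(p,\omega,S)\big)\ge1-\delta$$
for every fixed vector $p$, every fixed $S$ with $|S|\ge m_0$, and every $i\in S$ with $p_i\le c/|S|$.

We consider two requirements on the display.

- **Resolution $\ell$.** For some $a_0>0$, it contains numbers $Y_i$ such that $e^{-\ell}Y_i\le p_i\le Y_i$ whenever $p_i\le a_0$. The masked p-values of DRW have resolution $0$.
- **Shortlist.** For some $a_0>0$ and $C<\infty$, it contains a set $M\supseteq\{i:p_i\le a_0\}$ with $\mathbb E_\omega|M|\le\delta n+C\,|\{i:p_i\le a_0\}|$ for every $p$.

Call $c\ge0$ *attainable* if, for every $\delta>0$, there are valid $(c,\delta,m_0)$-efficient protocols meeting the requirement for all $n$ and, where relevant, all graphs under consideration. The constants $m_0,a_0,C$ may depend on $\delta$, but not on $n$ or the graph. With independent p-values and no display, the Šidák correction on $S$ attains every $c<L$, so $L$ is the benchmark.

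**Theorem 3.** *Let $0\le\ell<\infty$. For independent p-values that are valid under the null, the supremum of the constants attainable with resolution $\ell$ is*
$$\frac{\ell}{1+\ell}\,\log\frac1{1-\alpha}.$$
*For $\ell>0$, it is approached by Algorithm 1 with the dithered mask.*

For example, showing small p-values to within a factor of ten divides the threshold by about $1.43$. At $\ell=0$ the supremum is zero. Thus no change of stopping rule makes the display of DRW both efficient and safe for all valid p-values.

**Theorem 4.** *Let $d\ge2$. Under (3), over graphs of maximum degree at most $d$, the supremum of the constants attainable with a shortlist is*
$$\frac2d\,\log\frac1{1-\alpha}.$$
*It is approached by Algorithm 2, which also shows every p-value outside the shortlist.*

Letting $d\to\infty$ shows that no positive constant is attainable with a shortlist under unrestricted dependence.

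**Remark 4.** The worst graphs in Theorem 4 are expanders. For finite-range dependence on a lattice, as in a smoothed image, take the clusters to be the cubes of a randomly shifted grid, in random order. Then $\mathbb E(\nu_i-1)\to0$ uniformly as the cubes grow, and the proof in Appendix E.1 attains every $c<L$.

## 6 Discussion

Interactive FWER control needs neither a shape condition nor independence between individual hypotheses, provided that the display is designed accordingly. Theorems 3 and 4 quantify what the display costs.

There are limitations. The blocks or the graph must be known, and Algorithm 2 gives up the neighbors of decoys. The optimality results concern large sets $S$. The constants in the extremal construction for Theorem 4 grow very fast with $d$, so it identifies the limit without being a practical recipe. We have not studied power by simulation.

## Appendix A. Distribution of the null p-values

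**A counterexample.** Let all hypotheses be null, with independent p-values uniform on $\{0.01,0.02,\dots,1\}$. Run the i-FWER test with $\alpha=0.2$ and $p_*=0.1$, so that it stops when at most one negative remains. We have $g(P_i)=0.01$ exactly when $P_i\in\{0.01,0.91\}$. With probability tending to one, two such hypotheses exist, and the analyst keeps them until the end. If either is positive, it is rejected. Hence $\liminf_n\mathrm{FWER}\ge3/4$.

This law satisfies the inequality for mass functions in Appendix A of DRW. For discrete p-values, their condition must therefore be read as $\mathbb P(P_i<p_*\mid g(P_i))\le p_*$.

**Proof of Corollary 1.** We verify (1), conditioning throughout on the other blocks. It suffices to show $(1-q)\mu_b(E)\le q\,\mu_b(C\setminus E)$, which is trivial for a block without nulls.

For the interval mask, $E$ and $C$ are disjoint, and (2) gives $\mu_b(E)\le a$ and $\mu_b(C)\ge w$.

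For the block mask, $x:=\mu_b(E)\le s$ by a union bound. Therefore
$$(1-q)x\le qw(1-s)\le qw(1-x)=q\,\mu_b(C\setminus E).$$

For the dithered mask, $E$ and $C$ are again disjoint. Let $F$ be the law of $P_i$ given the other blocks. On $E$, the density of $Y_i$ at $y\in(0,\infty)$ is
$$\frac{F\big([e^{-\ell}y,\min(a,y)]\big)}{\ell y}\le\frac{\min(a,y)}{\ell y}\,\mathbf 1\{e^{-\ell}y\le a\}.$$
The hypothesis is a decoy with probability at least $\lambda(1-a_0)$. Separating the cases $V'<\ell$ and $V'\ge\ell$, the density of $Y_i$ on $C$ is at least
$$\frac{\lambda(1-a_0)}{a_0(1+\ell)}\left(\frac{\min(a,y)-e^{-\ell}y}{y}+e^{-\ell}\right)\mathbf 1\{e^{-\ell}y\le a\}
=K\,\frac{\min(a,y)}{\ell y}\,\mathbf 1\{e^{-\ell}y\le a\}.$$
So $K\mu_b(E)\le\mu_b(C)$ for all $a$ simultaneously, as required. ∎

**Proof of Remark 3.** Let $m_j$ be the conditional mean of $Z_j-\mathbb EZ_j$ given the other blocks. It is centered Gaussian with variance at most $\rho^2$. Let $\Omega_b$ be the event that $m_j\le\rho\sqrt{2\log(n/\delta)}$ for all $j\in I_b$. Then $\mathbb P(\bigcup_b\Omega_b^c)\le\delta$. The conditional variance of $Z_j$ is at most one, so on $\Omega_b$ inequality (2) holds for $u\le1/2$. This is all that the calculation for the block mask uses. ∎

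## Appendix B. Proof of Theorem 1

Say that a masked block *errs* at time $t$ if $D_b\in E(\theta)$ for its current mask $\theta$. Call it *live* if it errs or is negative. Masks are only refined, so each of these properties at time $t$ implies the same property at earlier times. Define
$$\sigma=\min\Big\{t:\prod_{b\text{ live at }t}(1-q_b(t))\ge1-\alpha\Big\}.$$
This is finite, since eventually no block is masked.

### B.1 Reduction to time σ

We claim that there is no false rejection if no block errs at $\sigma$. It suffices to show $\tau\ge\sigma$, which is clear if $\sigma=0$.

Otherwise, let $b^*$ be the block changed at step $\sigma$. Every other block that is live at $\sigma-1$ is unchanged and does not err, so it is negative. Hence
$$1-\alpha>\prod_{b\text{ live at }\sigma-1}(1-q_b(\sigma-1))\ge(1-q_{b^*}(\sigma-1))\prod_{b\in\mathcal R^-_{\sigma-1}}(1-q_b(\sigma-1))\ge1-\widehat{\mathrm{FWER}}_{\sigma-1}.$$
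Thus $\tau\ge\sigma$.

### B.2 One block at a time

Put $\Pi_0=1$ and
$$\Pi_b=\prod_{b'\le b,\ b'\text{ live at }\sigma}\frac{\mathbf 1\{b'\text{ does not err at }\sigma\}}{1-q_{b'}(\sigma)}\in\Big[0,\frac1{1-\alpha}\Big].$$
We show that
$$\mathbb E\big[(\Pi_b-\Pi_{b-1})\mathbf 1_{\Omega_b}\big]\ge0.\tag{4}$$

Fix $b$, a time $t$, and a finite sequence $u$ of answers. *Replay* the first $t$ steps using the true displays and the true data of the other blocks. In the replay, keep block $b$ masked and answer the successive offers for it according to $u$. Retain $u$ only if it supplies exactly one legal answer to each such offer. The replay, and the final mask $\theta^u$ of block $b$, are functions of $W_b$.

Supports are nested over time and disjoint within an offer. By induction on the steps, the actual run has $b$ masked at time $t$ with answer sequence $u$ exactly when $u$ is retained and $D_b$ lies in the support of $\theta^u$. In that case the two runs agree.

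If moreover $D_b\in E(\theta^u)\cup C(\theta^u)$, then $b$ is live at all times up to $t$. On this event, $\mathbf 1\{\sigma=t\}\Pi_{b-1}/(1-q_b(t))$ can be computed from the replay. It therefore equals a bounded nonnegative function $Z^u$ of $W_b$. Consequently,
$$\mathbf 1\{\sigma=t\}(\Pi_b-\Pi_{b-1})=\sum_uZ^u\Big(q(\theta^u)\mathbf 1\{D_b\in E(\theta^u)\cup C(\theta^u)\}-\mathbf 1\{D_b\in E(\theta^u)\}\Big),$$
where $Z^u=0$ for sequences not retained, and at most one term is nonzero. By (1), each term has nonnegative conditional expectation given $W_b$ on $\Omega_b$. Summing over $u$ and $t$ proves (4).

### B.3 Conclusion

We can have $\Pi_b<\Pi_{b-1}$ only if $b$ is the smallest block that errs at $\sigma$. The decrease is then at most $1/(1-\alpha)$. These events are disjoint in $b$, so (4) gives
$$1-\frac{\mathbb P(\bigcup_b\Omega_b^c)}{1-\alpha}\le\mathbb E\Pi_B\le\frac{\mathbb P(\text{no block errs at }\sigma)}{1-\alpha}.$$
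Together with B.1, this proves the theorem. ∎

## Appendix C. Proof of Theorem 2

Condition on the ordered partition. An *error* at time $t$ is an eligible null that is positive at $t$. Errors and negatives can only disappear over time.

Let $\tau$ be the stopping time, and let $\tau'\le\tau$ be the first time with at most $v$ negatives. Each step changes one threshold, so at most one negative disappears between $\tau'$ and $\tau$.

List the negatives at $\tau$ as $k_1<k_2<\cdots$. Put $k_0=0$, and $k_r=\infty$ if there are fewer than $r$. Let $\mathcal B_r$ be the event that no error at $\tau$ has index below $k_r$. By convention it also holds when $\tau=\infty$. These events decrease in $r$. The event $\mathcal B_0$ is certain, and $\mathcal B_v$ says that there is no false rejection. It suffices to prove, for $1\le r\le v$, that
$$\mathbb P(\mathcal B_{r-1}\setminus\mathcal B_r)\le p_*\,\mathbb P(\mathcal B_{r-1}),\tag{5}$$
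since then $\mathbb P(\mathcal B_v)\ge(1-p_*)^v=1-\alpha$.

### C.1 Replays

Fix $r$ and a null $i$, and let
$$W=\big((P_j)_{j\notin N_i},\ (\xi_k,J_k)_{k\ne i}\big).$$
The eligibility of each $j\notin N_i$ is determined by $W$. So is the union $X^{\rm out}$ of $U(Q)$ over the clusters marked by eligible hypotheses outside $N_i$ or by decoys other than $i$.

For $J\in\mathcal C_i$, put $X^J=X^{\rm out}\cup U(J)$. The cluster of $i$ is either $J$, or is close to $J$ and later. So $i\in X^J$, and $N_i$ lies in a single block of the corresponding masked set.

Replay the test with $X=X^J$, never unmasking that block and never counting $i$ as negative. This replay depends only on $W$. Let $\tau^J$ be its stopping time and $a^J$ the threshold of $i$ at that time. Let $Z^J$ be the indicator that, at time $\tau^J$:

- exactly $r-1$ negatives have index below $i$; and
- no error outside $N_i$ has index below $i$.

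If the replay never stops, put $a^J=Z^J=0$. All these quantities are functions of $W$.

### C.2 An error at i

On $\mathcal B_{r-1}\setminus\mathcal B_r$, the smallest error at $\tau$ lies strictly between $k_{r-1}$ and $k_r$. Suppose it is $i$. Then $i$ is eligible, so it is not a decoy, and $P_i\le a_0$.

Let $J$ be the earliest cluster containing an eligible $j\in N_i$ with $P_j\le a_0$. Then $J\in\mathcal C_i$. Any other such cluster $Q$ is close to $J$ and later, so $U(Q)\subseteq U(J)$. Hence $X=X^J$.

As $i$ is positive until $\tau$, its block stays masked, and the actual run agrees with the replay. Thus $\tau=\tau^J$, $Z^J=1$ and $P_i\le a^J$. By (3),
$$\mathbb P(\mathcal B_{r-1}\setminus\mathcal B_r,\text{ with smallest error }i)\le\sum_{J\in\mathcal C_i}\mathbb E[a^JZ^J].\tag{6}$$

### C.3 A decoy at i

Let $F_i=\{Z^{J_i}=1,\ \xi_i\le\nu_ia^{J_i}/p_*\}$. Since $(\xi_i,J_i)$ is independent of $W$, the right side of (6) equals $p_*\mathbb P(F_i)$.

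On $F_i$, hypothesis $i$ is a decoy. No member of $N_i$ is then eligible, so $X=X^{J_i}$. Also, $i$ is negative until $\tau^{J_i}$, so its block stays masked. The actual run therefore agrees with the replay up to that time, with one extra negative. It follows that $\tau'=\tau^{J_i}$.

At time $\tau'$, hypothesis $i$ is the $r$th negative, so the events $F_i$ are disjoint. At that time no error has index below $i$, because $N_i$ contains no errors at all. If $\tau<\infty$, at most one negative disappears by time $\tau$, so $k_{r-1}\le i$. Hence $F_i\subseteq\mathcal B_{r-1}$.

Summing (6) over the nulls proves (5). ∎

## Appendix D. Proof of Theorem 3

We use two facts here and in Appendix E. First, by Chebyshev's inequality, a sum of independent Bernoulli variables with mean at most $\beta v$, where $\beta<1$, reaches $v$ with probability at most $1/((1-\beta)^2v)$.

The second transfers efficiency to certain data-dependent sets. We may always assume $m_0>c$.

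**Lemma 1.** *Consider a $(c,\delta,m_0)$-efficient protocol. Let $P$ be independent of $\omega$, and let $\Delta=|\{i:P_i<1\}|$. Suppose each of the random sets $S^1,\dots,S^k$ is conditionally independent of $\omega$ given $P$. Outside an event of probability at most $\delta k\,\mathbb E4^\Delta$, the following holds. For every set $S=S^j\cup E$ with $E\subseteq\{i:P_i<1\}$ and $|S|\ge m_0$, the set $R(P,\omega,S)$ contains all $i\in S$ with $P_i\le c/|S|$.*

*Proof.* For each $j$, condition on $(P,S^j)$ and apply efficiency to each of the at most $\Delta2^\Delta\le4^\Delta$ pairs $(E,i)$. ∎

### D.1 Attainability

For $\ell=0$, the constant $c=0$ is attained by showing all p-values and rejecting only those equal to zero.

Let $\ell>0$ and $c(1+1/\ell)<L$. Use the dithered mask with any fixed $\lambda$ and $p_*=1-(1-\alpha)^{1/v}$, starting with all thresholds at $a_0$. Once $S$ is named, with $|S|\ge c/a_0$, unmask its complement and lower the thresholds in $S$ to $c/|S|$. Then unmask the rest. This protocol has resolution $\ell$ and is valid by Corollary 1.

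For fixed $p$ and $S$, the number of negatives after the thresholds are lowered is a sum of independent Bernoulli variables. Its mean is at most
$$\frac{c\lambda}{a_0}=\frac{cK(1+1/\ell)}{1-a_0}.$$
As $v\to\infty$, we have $K/v\to1/L$ and $a_0\to0$. So for large $v$, this number is below $v$ with probability at least $1-\delta$. The test has then stopped, and has rejected every $i\in S$ with $p_i\le c/|S|$.

### D.2 A family of valid distributions

For the converse, let $c>0$ be attainable. Fix $c'\in(0,c)$, $r>1$, an integer $T\ge1$, $\varepsilon\in(0,1/2)$ and $\delta>0$. Take the protocols corresponding to $\delta$. Put
$$w=\lfloor\ell/\log r\rfloor+1,\qquad\Gamma=1+\frac1{w(r-1)},\qquad u_k=u_0r^k.$$
We will let $u_0\to0$ first, so all grid points $u_k$ that we use lie below $\min(a_0,1)$. Constants in $O(\cdot)$ depend only on $c',r,T,\ell$.

Let $\mathcal S=\{1,\dots,T^2+T\}$ and $\mathcal Z=\{0,\dots,T^2-1\}$. For $(s,z)\in\mathcal S\times\mathcal Z$, define a law $F_{s,z}$ on $\{u_1,\dots,u_s,1\}$ by
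$$F_{s,z}([0,u_k])=\min\{1,(k-z)_+/w\}\,u_k\quad(0\le k<s),\qquad F_{s,z}([0,u_s])=u_s.$$
Each of these is the law of a valid p-value.

Suppose $1\le k\le T^2$ and $j:=k-z\in\{1,\dots,w\}$. Then
$$\frac{F_{k,z}(\{u_k\})}{u_k}=1-\frac{j-1}{wr},\qquad\frac{F_{s,z}(\{u_k\})}{u_s}=r^{k-s}\,\frac{j-(j-1)/r}{w}\quad(s>k).$$
The sum of these expressions over all integers $s\ge k$ is exactly $\Gamma$, whatever $j$ is. Since $\mathcal S$ contains $k,\dots,k+T$,
$$\sum_{s\in\mathcal S}\frac{F_{s,z}(\{u_k\})}{u_s}\ge(1-r^{-T})\Gamma.\tag{7}$$

For a displayed value $y$, let $z(y)+1$ be the least $k\in\{1,\dots,T^2\}$ with $u_k\ge e^{-\ell}y$. Put $z(y)=0$ if there is none. By the resolution requirement, $P_i=u_k$ with $1\le k\le T^2$ implies $k-z(Y_i)\in\{1,\dots,w\}$.

### D.3 The data and the analyst

Put $\Lambda=\sum_{(s,z)}c'/u_s$ and $n=\lceil\Lambda/\varepsilon\rceil$. Independently for each hypothesis, draw a *type* $(s,z)$ with probability $c'/(\Lambda u_s)$, and draw $P_i$ from $F_{s,z}$. Independently of all this, make the hypothesis a null with probability $\varepsilon$, a non-null *probe* with probability $1/2$, and an ordinary non-null otherwise.

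The analyst is told the types, these roles, and the p-values of the probes. Conditional on the types, roles and non-null p-values, the null p-values are independent and valid. So the probability of a false rejection is at most $\alpha$.

Call $i$ a *hit at scale $s$* if $P_i<1$ and its type is $(s,z(Y_i))$. Let $X_s$ count these hits, let $X_s'$ count those that are probes, and put $X_s''=X_s-X_s'$. The analyst chooses $\hat s$ to maximize $X'_s$ and names
$$S=\{i\text{ null}:\ i\text{ has type }(\hat s,z(Y_i))\}.$$

The number $\Delta$ of p-values below one is binomial with mean $nc'|\mathcal S||\mathcal Z|/\Lambda=O(1/\varepsilon)$.

### D.4 The set S is likely to contain a hit

Given $(P,\omega)$, the types are independent. By Bayes' rule and (7), a hypothesis with $P_i=u_k$ and $k\le T^2$ is a hit at some scale with conditional probability at least
$$\frac{c'(1-r^{-T})\Gamma}{\Lambda\,\mathbb P(P_1=u_k)}.$$
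This bound depends only on $P_i$. Therefore $\sum_sX_s$ stochastically dominates a $\mathrm{Binomial}(n,|\mathcal S|\gamma/\Lambda)$ variable, where
$$\gamma=c'(1-r^{-T})\,\Gamma\,\frac T{T+1}.$$
The binomial variance bound gives $\mathbb E(\gamma-\varepsilon\max_sX_s)_+=O(\sqrt\varepsilon)$.

Probes are chosen by independent fair coins, so $\mathbb E(X_s'-X_s'')^2=\mathbb EX_s=O(1/\varepsilon)$. By the choice of $\hat s$,
$$2X''_{\hat s}\ge\max_sX_s-3\max_s|X_s'-X_s''|.$$
Hence $\mathbb E(\gamma-2\varepsilon X''_{\hat s})_+=O(\sqrt\varepsilon)$.

Given the types, p-values, seed and set of probes, each non-probe is independently null with probability $2\varepsilon$. Thus
$$\mathbb P(S\text{ contains no hit})=\mathbb E(1-2\varepsilon)^{X''_{\hat s}}\le e^{-\gamma}+O(\sqrt\varepsilon).\tag{8}$$

### D.5 A hit in S is rejected

Let $S^s$ be the set of nulls $i$ with $P_i=1$ and type $(s,z(Y_i))$. Given $P_i=1$, the probability of type $(s,z)$ does not depend on $z$. So $S^s$ is conditionally independent of $\omega$ given $P$.

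Its size is binomial with mean $n\varepsilon c'(1-u_s)/(\Lambda u_s)$. As $u_0\to0$, we have $u_s|S^s|\to c'$ and $u_s\Delta\to0$ in probability. The set $S$ is the union of $S^{\hat s}$ and the null hits at scale $\hat s$. Therefore $m_0\le|S|\le c/u_{\hat s}$ with probability tending to one.

A hit in $S$ has $P_i\le u_{\hat s}$. Lemma 1, inequality (8), and the bound $\mathbb E4^\Delta\le e^{3\mathbb E\Delta}$ now give
$$\alpha\ge1-e^{-\gamma}-O(\sqrt\varepsilon)-\delta|\mathcal S|e^{O(1/\varepsilon)}.$$
Let $\delta\to0$ and then $\varepsilon\to0$, to obtain $\gamma\le L$. Finally let $T\to\infty$, $c'\to c$ and $r\downarrow1$. Since $w(r-1)\to\ell$, this yields $c(1+1/\ell)\le L$ when $\ell>0$, and a contradiction when $\ell=0$. ∎

## Appendix E. Proof of Theorem 4

### E.1 Attainability

We use the following result of Chekuri, Vondrák and Zenklusen (2010). For every point $x$ in the independence polytope of a matroid, there is a random independent set whose membership indicators have means $x_e$ and pairwise nonpositive covariances.

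**Lemma 2.** *For $d\ge2$ and $\eta>0$, there are constants $C_1,m_1$ such that every graph of maximum degree at most $d$ has a random ordered partition with these properties:*

1. *$\mathbb E|U(Q(i))|\le C_1$ for every $i$, where $Q(i)$ is the cluster of $i$.*
2. *For every fixed $S$ with $|S|\ge m_1$, we have $|S|^{-1}\sum_{i\in S}\nu_i\le d/2+\eta$ with probability at least $1-\eta$.*

*Proof.* The edge sets that can be oriented with all out-degrees at most one form a transversal matroid, obtained by matching edges to endpoints. Sending mass $1/d$ from each edge to each of its endpoints is a fractional bipartite matching. So the constant vector $2/d$ lies in the polytope. Draw an independent set $F$ from the cited result and orient it.

Choose a small $\varepsilon>0$ and an integer $k$ with $(1-\varepsilon)^k\le\varepsilon$. Delete each edge of $F$ independently with probability $\varepsilon$. Then delete the outgoing edge of every vertex whose remaining forward path visits more than $k$ vertices. Each edge of $F$ is lost with probability at most $2\varepsilon$.

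Take the remaining components as clusters. Forward paths within a component meet, so each cluster has diameter at most $2k$ and size at most $(d+1)^{2k}$. Order the clusters by independent uniform labels.

Each cluster is close to at most $\kappa=(d+1)^{2k+2}$ others. A chain of $j+1$ distinct clusters is increasing with probability $1/(j+1)!$. So $U(Q(i))$ contains at most $e^\kappa$ clusters in expectation, which proves property 1. This count of increasing chains is the device of Nguyen and Onak (2008).

For property 2, let $o_i$ count the neighbors of $i$ outside its cluster. Then
$$o_i\le\deg(i)-\deg_F(i)+\#\{\text{lost edges of }F\text{ at }i\}.$$
The difference $\deg(i)-\deg_F(i)$ has mean at most $d-2$, and its sum over $S$ has variance at most $4d|S|$. The last term has mean at most $2\varepsilon d$. For small $\varepsilon$ and large $|S|$, Chebyshev's and Markov's inequalities show that the average of $o_i$ over $S$ is at most $d-2+\eta$ with probability at least $1-\eta/2$.

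Given the partition, $\nu_i$ is at most one plus the number of neighbors of $i$ in earlier clusters. This bound has mean $1+o_i/2$. Each such bound is at most $d+1$ and is independent of all but boundedly many others. A further application of Chebyshev's inequality proves property 2. ∎

Now let $c<2L/d$ and $\delta>0$. Choose $\eta\le\delta/3$ with $c(d/2+\eta)<L$, and run Algorithm 2 with the partition of Lemma 2. Once $S$ is named, lower the thresholds to $c/|S|$ on $S$ and to zero elsewhere. Theorem 2 gives validity.

The set $M$ contains every $i$ with $p_i\le a_0$. Indeed, an eligible such $i$ lies in $X$, while an ineligible one lies in $N_k$ for a decoy $k\in X$. A decoy $k$ has $\xi_k\le(d+1)a_0/p_*$, and $J_k=Q(j)$ for some $j\in N_k$. So property 1 gives
$$\mathbb E|M|\le(d+1)C_1\Big(|\{i:p_i\le a_0\}|+(d+1)^2na_0/p_*\Big).$$

Given the ordered partition, the number of negatives after all thresholds are lowered is a sum of independent Bernoulli variables. On the event in property 2, its mean is at most $c(d/2+\eta)/p_*$. Since $vp_*\to L$, we can choose $v$ so that this number reaches $v$ with conditional probability at most $\delta/3$.

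A given hypothesis is ineligible with probability at most $(d+1)^2a_0/p_*$. Choose $a_0$ so small that this is at most $\delta/3$ and the shortlist requirement holds. With $m_0\ge\max(m_1,c/a_0)$, the protocol is $(c,\delta,m_0)$-efficient.

### E.2 The converse

Let $c>0$ be attainable. Independent uniform nulls and $S=[n]$ give $\alpha\ge1-(1-c/n)^n-\delta c$ for large $n$. Hence $c\le L$, which settles $d=2$.

Let $d\ge3$. Fix $c'\in(0,c)$ and an integer $k\ge1$. We use the small-set expansion of random regular graphs (Hoory, Linial and Wigderson, 2006, Theorem 4.16). There are $\beta>0$ and arbitrarily large $d$-regular graphs in which every set of $s\le\beta n$ vertices spans at most $(1+1/k)s$ edges. Fix $\delta>0$ and take the corresponding protocols on these graphs.

**Guessing an edge.** Suppose $|M|\le\beta n$. By Hall's theorem, $k$ copies of each edge inside $M$ can be matched to distinct copies of its endpoints, using $k+1$ copies of each vertex. Let $x_{ij}$ be the number of copies of $\{i,j\}$ matched to $i$, divided by $k+1$. Then
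$$\sum_jx_{ij}\le1,\qquad x_{ij}+x_{ji}=\frac k{k+1}\quad\text{for every edge }\{i,j\}\subseteq M.$$
After seeing $M$, the analyst independently chooses a neighbor $\varphi(i)$ of each vertex $i$, with $\mathbb P(\varphi(i)=j)\ge x_{ij}$. If $|M|>\beta n$, she chooses arbitrarily.

**The data.** Take a large integer $N$ and put $a=c'd/N<\min(a_0,1)$. Draw $N$ independent uniform directed edges $(i_l,j_l)$, and make each *active* independently with probability $a$. Set the p-values to $a$ at both ends of every active edge, and to $1$ elsewhere. The nulls are $i_1,\dots,i_N$.

We let $n\to\infty$ first, and then $N\to\infty$. With probability tending to one, the edges are vertex-disjoint. Given disjoint edges, condition (3) holds. The analyst is told the directed edges, but not which are active. So the probability of a false rejection is at most $\alpha+o(1)$.

She calls edge $l$ *guessed* if $\varphi(i_l)=j_l$, and names $S=\{i_l:l\text{ is guessed}\}$.

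**An active edge is likely to be guessed.** The p-values do not depend on the directions of the active edges, and both ends of each active edge lie in $M$. Condition on $\omega$ and the undirected active edges. If these edges are disjoint and $|M|\le\beta n$, each is independently guessed with probability at least $k/(2k+2)$.

The shortlist requirement and Markov's inequality give $\mathbb P(|M|>\beta n)\le\delta/\beta+o(1)$. The number of active edges is $\mathrm{Binomial}(N,a)$. Therefore
$$\mathbb P(\text{no active edge is guessed})\le\exp\Big(-\frac{c'dk}{2k+2}\Big)+\frac\delta\beta+o(1).$$

**Its null end is rejected.** Condition on the active edges, $\omega$ and $\varphi$. For the inactive edges, the pairs $(i_l,\mathbf 1\{l\text{ is guessed}\})$ are independent. Each consists of a uniform vertex and an independent $\mathrm{Bernoulli}(1/d)$ variable, whatever $\varphi$ is.

So the part of $S$ coming from inactive edges is independent of $\omega$ given $P$. Moreover, $a|S|\to c'$ in probability, so $m_0\le|S|\le c/a$ with probability tending to one.

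The number $\Delta$ of p-values below one is at most twice the number of active edges, which gives $\mathbb E4^\Delta\le e^{15c'd}$. Lemma 1 now yields
$$\alpha\ge1-\exp\Big(-\frac{c'dk}{2k+2}\Big)-\frac\delta\beta-\delta e^{15c'd}.$$
Let $\delta\to0$, then $k\to\infty$ and $c'\to c$. We conclude that $cd/2\le L$. ∎
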